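# Covalent network glasses in the limit of large dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A liquid of hard spheres joined by reversible bonds with stretching and bending forces is solved by the replica method in the limit of large dimension $d$, with $n_b\sim\sqrt d$ bonds per atom. No liquid-state closure or Einstein-oscillator approximation is needed. Bonding enters through $x=n_b^2/2d$, the number of constraints per degree of freedom. The Kauzmann density is proportional to $1-x$ and vanishes at the Phillips–Thorpe threshold. The density at which amorphous states become stable against the escape of single atoms falls faster and drops to zero at $x=1/3$. The characteristic temperatures follow in closed form. The configurational heat capacity falls with bonding, has its minimum at the rigidity threshold, and rises beyond it. For stiff bonds the Lindemann ratio at the glass transition is independent of bonding below the threshold.

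---

The random first order transition theory of glasses [1,2] gives a liquid two characteristic temperatures. Long-lived amorphous states appear at $T_A$, and their configurational entropy vanishes at $T_K$. The laboratory transition $T_G$ lies between them. Hall and Wolynes [3] calculated these temperatures for a network liquid, using self-consistent Einstein oscillators and approximate liquid-state input. They found numerically that $T_A/T_G$ rises and $T_K/T_G$ falls with the number of bonds per atom $n_b$, and that the network becomes rigid at $n_b=3$. The approach has since been extended to thermal bond breaking [4] and polyamorphism [5]. Its approximations are uncontrolled, however, and Refs. [3,4] contain no bending energy. Bending constraints are what place the rigidity threshold at $n_b=2.4$ [6], where the fragility of chalcogenide liquids has a minimum [7].

Other theories start from the constraints. Some take the configurational entropy to be proportional to the number of floppy modes [8]. Yan, Düring and Wyart explained the fragility minimum using spring networks whose configurations are supplied as discrete variables [9]. Controlled calculations that start from particles exist in infinite dimension for spheres [10,11], most recently with hopping included [12], and for sticky and patchy colloids [13]. All of them have pair forces only.

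Does a covalent liquid have a solvable limit of the same kind? We show that it does when $n_b$ grows as $\sqrt d$. One free energy then gives the trends of Ref. [3] in closed form, the correct rigidity threshold, the floppy-mode rule and the fragility minimum. The derivation has the same status as the hard-sphere solution: it uses replicas and is not a mathematical proof.

We consider $N$ identical hard spheres of diameter $\sigma$ at density $\rho$. We set $k_B=1$, $L=\ln d$ and $\varphi=\rho V_d\sigma^d/d$, where $V_d$ is the volume of the unit ball. As in Ref. [3], the bonds fluctuate at a given degree of bonding, so the partition function sums over all graphs with $Nn_b/2$ bonds. A bond of length $r$ sits in a well that keeps $y=d(r/\sigma-1)$ of order one at all temperatures considered. The shape of this well will drop out. Two bonds $ij$ and $ik$ that meet at atom $i$ have the Keating energy [14]

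$$V_\theta=\frac{\kappa}{2}h^2,\qquad h=1+\frac{d}{\sigma^2}\,\mathbf r_{ij}\cdot\mathbf r_{ik},\tag{1}$$

which favors the tetrahedral angle when $d=3$. We write $\tau=T/\kappa$ and assume $\tau\ll d$.

An atom with $n$ bonds carries $n/2$ stretching and $n(n-1)/2$ bending constraints, $n^2/2$ in all. We take $d\to\infty$ at fixed

$$x=n_b^2/2d .\tag{2}$$

The value $x=1$ is Phillips's condition [6]. For two- and three-coordinated atoms in $d=3$, the count $\langle n^2\rangle=2d$ gives $n_b=2.4$.

Two simplifications occur at large $d$. First, the hard-core virial series stops at second order for the densities needed here, in the liquid and in its replicated version [10,11]. Bonding does not change this, since the excluded volumes of bonded atoms overlap by an exponentially small fraction. Second, short rings are absent. A chain of $\ell\ge2$ bonds has its ends at a distance concentrated near $\sigma\sqrt\ell$. It closes with a probability exponentially small in $d$, and only $n_b^\ell$ such chains start at an atom. The network is therefore locally a tree. As for hard spheres, we leave out crystals and similar ring-rich ordered structures. Giving each pair a random shift [15] would remove them altogether.

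On a tree the bond vectors are independent integration variables. For randomly oriented bonds $h$ is Gaussian with variance $d$, so each angle contributes a factor $(\tau/d)^{1/2}$ to the partition function. The resulting weight $(\tau/d)^{n(n-1)/4}$ confines $n$ to the integers nearest $n_b$, and from now on we write $n=n_b$. Each bond contributes one factor of $\rho$, so $P/\rho T=1+d\varphi/2-n/2$. For $\varphi\gg d^{-1/2}$, which holds throughout, this becomes

$$T\varphi^2=p\equiv 2PV_d\sigma^d/d^2 .\tag{3}$$

We use Eq. (3) to convert densities into temperatures, holding $p$ and $\kappa$ fixed as $d\to\infty$.

The configurational entropy per atom follows from the partition function $Z_m$ of $m$ replicas in the same state [16]:

$$Ns_c=-\partial_m\ln\left(Z_m/Z_1^m\right)\big|_{m=1}.\tag{4}$$

We call an atom *shared* if its copies form a molecule, $\mathbf r_i^a=\mathbf R_i+\mathbf u_i^a$ with $\sum_a\mathbf u_i^a=0$. A bond is shared if it joins the same two molecules in every replica, and an angle is shared if both its bonds are. Following the idea of Ikeda and Zamponi [12], we also allow atoms, and here bonds, that belong to one replica only. Such atoms are placed uniformly and such bonds are oriented uniformly, so they keep their liquid weights. Hence $Z_m/Z_1^m$ contains one factor for each shared object. Combinatorial factors add only $O(L)$ per atom or bond to its logarithm.

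By rotational invariance a molecule is described by the scalar products of its displacements, and these do not fluctuate at large $d$ [11]. Their replica symmetric form is

$$\mathbf u_i^a\cdot\mathbf u_i^b=\frac{\sigma^2\Delta_i}{2d}\left(\delta_{ab}-\frac1m\right).\tag{5}$$

The spring constant of Ref. [3] is $\alpha_i=2d/\sigma^2\Delta_i$. We define $\Delta_{ij}=(\Delta_i+\Delta_j)/2$ and will need cages up to $\Delta=O(\sqrt d)$. There are four factors to compute, for atoms, bonds, cores and angles.

A shared atom replaces $m$ free atoms by one molecule. Its $m-1$ internal vectors each have volume $(\pi e\sigma^2\Delta_i/d^2)^{d/2}$, and its center of mass gives a Jacobian $m^{d/2}$. Multiplying by $\rho^{m-1}$ and using $\rho^{2/d}\simeq d/2\pi e\sigma^2$ gives

$$w_{\rm atom}=\left[m\,(\Delta_i/2d)^{m-1}\right]^{d/2}.\tag{6}$$

Next take two molecules whose centers are separated by $\mathbf R$. Expanding $|\mathbf R+\mathbf u_j^a-\mathbf u_i^a|$ gives $y^a=y+\xi^a$, where $y=d(R/\sigma-1)+(m-1)\Delta_{ij}/2m$. The $\xi^a$ are projections on the random direction of $\mathbf R$, and are Gaussian with covariance $\Delta_{ij}(\delta_{ab}-1/m)$. The measure is

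$$\rho\,{\rm d}\mathbf R=d\,\varphi\,e^{\,y-(m-1)\Delta_{ij}/2m}\,{\rm d}y .$$

A shared bond confines every $y^a$, and hence $y$, to order one. Up to powers of $d$ its factor is

$$w_{\rm bond}=e^{-(m-1)\Delta_{ij}/2m}.\tag{7}$$

For the hard cores, add to all the $\xi^a$ a common Gaussian variable of variance $\Delta/m$. This makes them independent and multiplies an integral with weight $e^y$ by $e^{\Delta/2m}$. Dividing that out leaves a prefactor $e^{-\Delta/2}$, which a shift of $y$ absorbs. The replicated Mayer integral then exceeds that of $m$ independent liquids by

$$d\,\varphi\int{\rm d}y\,e^y\left[q^m-1-m(q-1)\right],\qquad q=\Phi\!\left(\frac{y+\Delta/2}{\sqrt\Delta}\right),\tag{8}$$

where $\Phi$ is the normal distribution function and $\Delta=\Delta_{ij}$.

The angles are the new element. Let $\mathbf b_j$ join the center of molecule $i$ to that of its bonded neighbor $j$. Equation (1) gives $h^a_{jk}=h_{jk}+\xi^a_{jk}+\dots$, with

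$$h_{jk}=1+\frac{d}{\sigma^2}\mathbf b_j\cdot\mathbf b_k+\frac{m-1}{2m}\Delta_i,\qquad \xi^a_{jk}=\frac d{\sigma^2}\left(\mathbf b_k\cdot\mathbf u_j^a+\mathbf b_j\cdot\mathbf u_k^a\right).$$

Hold the displacements fixed and integrate over bond directions. Each bond enters the angles at its two ends through only $O(n)\ll d$ projections on nearly orthogonal vectors. These are independent Gaussians, up to an error $O(n^2/d)=O(1)$ in the logarithm of their density. Thus the $\xi_{jk}^a$ of different angles are independent, with covariance $\Delta_{jk}(\delta_{ab}-1/m)$.

Two kinds of term were omitted from $h^a_{jk}$. Those linear in $\mathbf u_i$ are a function of $j$ plus a function of $k$. They change the covariance matrix of the $n(n-1)/2$ angles by a matrix of rank $O(n)$, and its log-determinant by $O(nL)$. The term $\mathbf u_j\cdot\mathbf u_k$ changes each variance by a relative amount $O(\Delta/d)$.

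It remains to integrate over the $h_{jk}$. The Gram matrix $G$ of $n$ random unit vectors has density $(d/2\pi)^{n(n-1)/4}e^{O(n)}(\det G)^{(d-n-1)/2}$. The bending energy holds its off-diagonal elements near $-\eta$, where $\eta=(m-1)\Delta_i/2md$. There $\ln\det G\simeq\ln(1-n\eta)+n\eta$, which is of order $(m-1)^2$ and does not contribute to Eq. (4). Thermal fluctuations change $d\ln\det G$ by $O(\tau)$. Each $h_{jk}$ can therefore be given the flat density $(2\pi d)^{-1/2}$. Dividing by the liquid weight, we find

$$w_{\rm angle}=\left(\frac d\tau\right)^{m/2}\!\int\frac{{\rm d}h\;e^{-mh^2/2\tau}}{\sqrt{2\pi d}}\left\langle e^{-\sum_a(\xi^a)^2/2\tau}\right\rangle=\frac1{\sqrt m}\left(\frac d{\Delta_{jk}+\tau}\right)^{(m-1)/2}.\tag{9}$$

Inserting Eqs. (6)–(9) into Eq. (4) gives the functional

$$\mathcal V=\frac d2\sum_i\ln\frac{2d}{e\Delta_i}+\frac12\sum_{\rm bonds}\Delta_{ij}-\frac12\sum_{\rm angles}\ln\frac d{e(\Delta_{jk}+\tau)}-\frac{d\,\varphi}{2N}\sum_{i,j}K(\Delta_{ij}),\tag{10}$$

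where the sums run over shared objects and $K(\Delta)=\int{\rm d}y\,e^y(q\ln q-q+1)$. This plays the role of the inter-replica potential [17]. Its local minima describe amorphous states, and its value there is $Ns_c$. The neglected terms are $O(L\sqrt d+\tau)$ per atom, small compared with $d$.

When everything is shared and all cages are equal, $\Sigma\equiv2s_c/d$ is

$$\Sigma=\ln\frac{2d}{e\Delta}-x\ln\frac d{e(\Delta+\tau)}+t\Delta-\varphi K(\Delta),\qquad t=\frac n{2d},\tag{11}$$

and stationarity in $\Delta$ requires

$$1=\frac{x\Delta}{\Delta+\tau}+t\Delta+\varphi F(\Delta),\qquad F=-\Delta K'(\Delta).\tag{12}$$

Equations (11) and (12) are our central result. The three terms on the right of Eq. (12) describe caging by bond angles, by rubber elasticity and by hard cores. The functions $K$ and $F$ are those of hard spheres [10]. Both decay exponentially at large $\Delta$, and $1/\max F=4.8067$. At small $\Delta$, $K\simeq1-c\sqrt\Delta$ with $c=-\int{\rm d}z\,\Phi\ln\Phi$.

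The bending term can be checked without replicas. An atom is an end of $2xd$ angles, each of which restrains it along an independent random direction. Each restraint has compliance $\tau+\Delta/2$, that of the spring in series with the atom at the far end. The inverse of this Wishart stiffness matrix has mean eigenvalue $(\tau+\Delta/2)/(2x-1)$. Equating this to $\Delta/2$ gives $\Delta=\tau/(x-1)$, which is Eq. (12) with $t=\varphi=0$.

Rigidity thus appears at $x=1$. Freezing the neighbors would instead give $x=1/2$, where the restraints on one atom first span space. The threshold $n_b=3$ of Ref. [3], where three bond directions span space, is of this second kind.

For $0<x<1$ and $\tau=O(1)$, Eq. (12) has two kinds of solution. A *rubber*, with $\Delta\simeq(1-x)/t\sim\sqrt d$, exists at every density considered. A *glass*, with bounded $\Delta$, exists above the vibrational spinodal

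$$\varphi_v=\min_\Delta\frac{1-x\Delta/(\Delta+\tau)}{F(\Delta)}\ \ge\ 4.8067\,(1-x).\tag{13}$$

This decreases with $x$ at any stiffness, and the bound is attained as $\tau\to0$. In that limit the glass obeys a law of corresponding states,

$$s_c(\varphi,x)=(1-x)\,s_c\!\left(\frac\varphi{1-x},0\right)+\frac{xd}2\ln2 .\tag{14}$$

The prefactor $1-x$ is the floppy-mode rule of Ref. [8]. Equation (14) derives that rule and adds to it a rescaling of the density and a residual entropy.

When $\varphi\sim L$, Eq. (12) gives $\Delta\sim L^{-2}$ and $\varphi K=\varphi-O(1)$. Hence $\Sigma=(1-x)L-\varphi+O(\ln L)$, and the Kauzmann density is

$$\varphi_K=(1-x)L+O(\ln L).\tag{15}$$

A solution of Eq. (12) need not be long lived, since bonds can be exchanged and atoms can leave their cages. Consider the bonds first. Removing one from the shared set raises $\mathcal V$ by $n\ln[d/e(\Delta+\tau)]-\Delta/2$. Equation (12) implies $\Delta\le1/t=n/x$, so this cost is large and positive. The bond graph is therefore fixed within a state even though the bonds are reversible. Reference [3] assumed this, and here it follows from the bending forces.

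Now let one atom take a cage $\Delta'$ and keep a fraction $\theta$ of its bonds shared. With $\bar\Delta=(\Delta+\Delta')/2$, the terms of Eq. (10) that contain this atom add up to $dv/2$, where

$$v=\ln\frac{2d}{e\Delta'}-x\theta^2\ln\frac d{e(\Delta+\tau)}-2x\theta\ln\frac d{e(\bar\Delta+\tau)}+2\theta t\bar\Delta-2\varphi K(\bar\Delta).\tag{16}$$

The second term comes from angles with the atom at their apex, and the third from angles with it at an end. An atom that escapes entirely has $v=0$. A state is stable if $\Delta'=\Delta$, $\theta=1$ has a lower $v$ than these alternatives. Moving a bounded group of atoms adds nothing new, because two atoms have at most $O(n)$ angles in common. As in Ref. [12], we define $\varphi_A$ as the lowest density at which a stable state exists. Above it, relaxation must be cooperative.

In the glass, an atom in its own cage has $v\simeq(1-3x)L-2\varphi$. For a larger cage $\Delta'=d^\zeta$ with $\theta>0$, the fourth term of Eq. (16) forces $\zeta\le1/2$, and

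$$v/L=1-\zeta-x\theta^2-2x\theta(1-\zeta).$$

For $x<1/2$ this is smallest at $\theta=1$ and $\zeta=1/2$, where it equals $1/2-2x$. Such an atom keeps its bonds but hops among the holes within their reach. For $x>1/2$ every $\zeta>0$ raises $v$. Comparing with both escape and hopping, the glass is stable when

$$2\varphi/L>\max\left(1-3x,\ \tfrac12-x\right).\tag{17}$$

In the rubber, $v/L=1-\zeta-x\theta^2/2-x\theta$. This is smallest at the atom's own cage, where it equals $(1-3x)/2$. The rubber therefore resists escape exactly when $x>1/3$.

Mixtures of these cages give no further states. If a fraction $f$ of the atoms is shared and a fraction $f_1\le f$ is tightly caged, Eq. (10) gives

$$\Sigma/L=\tfrac12(f+f_1)-\tfrac x2f(f^2+f_1^2)-(\varphi/L)f_1^2 .$$

This is concave in $f$, in $f_1$ and along $f=f_1$, so its minima lie at the corners, which are the liquid, the rubber and the glass. Altogether,

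$$\frac{\varphi_A}{L}=\begin{cases}(1-3x)/2,&0\le x\le1/4,\\ (1-2x)/4,&1/4\le x<1/3,\\ 0,&x>1/3.\end{cases}\tag{18}$$

At $x=0$, Eqs. (13), (15) and (18) reduce to the hard-sphere values $4.8067$, $L$ and $L/2$ [10,12]. For $1/3<x<1$ the dilute network is a rubber that vitrifies on compression, as anticipated in Ref. [3], but this regime begins well below the rigidity threshold. The reason $\varphi_A$ falls faster than $\varphi_K$ is simple. The entropy counts each angle once, whereas each angle holds three atoms in place.

We now turn to temperatures. Following Ref. [3], we define $T_G$ by a fixed configurational entropy, $\Sigma=\Sigma_G$. Their value $s_c=1$ in three dimensions corresponds to $\Sigma_G=2/3$. Since $\partial\Sigma/\partial\varphi=-K\to-1$, we have $\varphi_G\simeq\varphi_K-\Sigma_G$ for $x<1$. Equation (3) then gives

$$\frac{T_K}{T_G}\simeq1-\frac{2\Sigma_G}{(1-x)L}\quad(x<1),\qquad \frac{T_A}{T_G}\simeq\left[\frac{2(1-x)}{\max(1-3x,\frac12-x)}\right]^2\quad(x<\tfrac13).\tag{19}$$

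The first ratio falls with bonding. The second rises monotonically from 4 at $x=0$ to 64 as $x\to1/3$.

For $x>1/3$ the rubber survives until the angles soften. When $\tau\gg\sqrt d$ we have $\Delta\simeq1/t$, and Eq. (16) gives $v=\ln(en)-3x\ln(d/e\tau)$. Setting $v=0$ yields

$$T_A\simeq(\kappa d/e)\,(en)^{-1/(3x)},\tag{20}$$

so $T_A/T_G$ diverges as a power of $d$.

Both trends found by Hall and Wolynes are thus recovered, with one qualification. They identified $T_A$ with a vibrational instability. By Eqs. (13) and (15), $\varphi_K/\varphi_v$ never exceeds its value at $x=0$ to leading order. In the present limit the landscape-dominated range widens because escape is suppressed, and the spinodal of the glass does not produce this effect.

Fragility is governed by the configurational heat capacity $\Delta c_p=T(\partial s_c/\partial T)_P$, to which the Vogel–Fulcher strength $D$ is inversely proportional in the droplet theory [2]. Because Eq. (11) is stationary in $\Delta$, only $\tau\propto T$ and $\varphi\propto T^{-1/2}$ need be differentiated:

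$$\frac{2\Delta c_p}d=\frac{x\tau}{\Delta+\tau}+\frac{\varphi K}2=x-1+t\Delta+\varphi F+\frac{\varphi K}2 .\tag{21}$$

For fixed $x<1$ the last term dominates at $T_K$ and equals $(1-x)L/2$.

Just above the threshold, put $x=1+a/L$ with $\ln2<a<2\ln2$. The errors in Eq. (11) are powers of $1/d$, so it resolves this window. For $1\ll\tau\ll\sqrt d/L^2$ the cores and the rubber term are negligible and $\Delta=\tau/(x-1)$, which gives

$$\Sigma=\ln2+x\ln x-(x-1)\ln(d/e\Delta).\tag{22}$$

This vanishes at $\Delta=d^{\,1-(\ln2)/a+o(1)}$, inside the assumed range. Equation (21) then gives $2\Delta c_p/d=a/L$ over a finite interval of $\Sigma$, so $\ln(T_G/T_K)$ grows in proportion to $L$.

For fixed $x>1$ the entropy vanishes at $\tau\gg\sqrt d$, where $\Delta\simeq1/t$ and $\Sigma=\ln n-x\ln(d/e\tau)$. The three regimes are collected in Table I.

**Table I.** Leading behavior at constant pressure as $d\to\infty$.

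| Bonding | $T_K$ | $T_K/T_G$ | $2\Delta c_p/d$ at $T_K$ |
|---|---|---|---|
| fixed $x<1$ | $p/[(1-x)L]^2$ | $1-2\Sigma_G/[(1-x)L]$ | $(1-x)L/2$ |
| $x=1+a/L$, $\ \ln2<a<2\ln2$ | $\kappa\,d^{\,1-(\ln2)/a+o(1)}$ | $0$ | $a/L$ |
| fixed $x>1$ | $(\kappa d/e)\,n^{-1/x}$ | $e^{-\Sigma_G/x}$ | $x$ |

The strengthening found in Ref. [3] therefore ends at the rigidity threshold. There the heat capacity per degree of freedom and $T_K/T_G$ both tend to zero, and further bonding makes the liquid more fragile again. This is the pattern seen in Ge–As–Se [7]. Silica also fits it, being isostatic once the soft angle at oxygen is left out of the count. The term $x-1$ in Eq. (21), and a minimum displaced logarithmically above the threshold, were found in the spring model of Ref. [9]. Here they follow from a Hamiltonian for atoms, and the number of configurations is calculated.

The relation between $D$ and $\Delta c_p$ presumes a universal Lindemann ratio [2], which we can now test. For $x<1$ and stiff bonds, meaning $p/\kappa\ll(1-x)^2$, we have $\tau\ll\Delta$ in the glass. Equation (12) then gives $\sqrt\Delta=2(1-x)/c\varphi$, so that

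$$\Delta_K\simeq\Delta_G\simeq(2/cL)^2,\qquad \Delta_A/\Delta_K\simeq T_A/T_K\quad(x<\tfrac13\text{ for }\Delta_A).\tag{23}$$

At $T_K$ and $T_G$ the dependence on bonding cancels. At $T_A$ the cage grows rapidly with $x$. This explains the numerical observation [3] that $\alpha_K$ and $\alpha_G$ stay nearly constant while $\alpha_A$ collapses.

The degree of bonding need not be held fixed. If each bond gains an energy $E$, minimizing $-En/2+(Tn^2/4)\ln(d/\tau)$ gives $x(T)=\min[x_{\max},(T_b/T)^2]$. Here $x_{\max}$ is set by the valence, and we take $T_b=E/(L\sqrt{2d})$ to be of order one. Equation (11) holds with this $x$. For $x_{\max}<1$ the bonds saturate well above $T_G$ and the first row of Table I is unchanged, although the rubber, when $x_{\max}>1/3$, now dissolves at $\sqrt3\,T_b$. For $x_{\max}>1$ the entropy vanishes at $T_b$, as soon as the network becomes isostatic.

The limit $n_b\sim\sqrt d$ thus treats packing, reversible bonding and bond bending in a single controlled calculation, and it links the random first order transition to rigidity through explicit formulas. The calculation is static, so its implications for relaxation times rest on the droplet theory. Corrections to the leading formulas decay only logarithmically in $d$, and we do not offer their coefficients as three-dimensional predictions. A quantitative theory of real materials will also need rings, higher virial terms and attractions. Equations (11) and (12) give the limit that such a theory should reproduce.

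---

[1] T. R. Kirkpatrick, D. Thirumalai and P. G. Wolynes, Phys. Rev. A **40**, 1045 (1989).

[2] X. Xia and P. G. Wolynes, Proc. Natl. Acad. Sci. USA **97**, 2990 (2000).

[3] R. W. Hall and P. G. Wolynes, Phys. Rev. Lett. **90**, 085505 (2003); cond-mat/0210207.

[4] M. H. Brown and P. G. Wolynes, arXiv:2507.19676.

[5] M. Hall-Brown and P. G. Wolynes, arXiv:2605.04273.

[6] J. C. Phillips, J. Non-Cryst. Solids **34**, 153 (1979); M. F. Thorpe, *ibid.* **57**, 355 (1983).

[7] M. Tatsumisago, B. L. Halfpap, J. L. Green, S. M. Lindsay and C. A. Angell, Phys. Rev. Lett. **64**, 1549 (1990).

[8] G. G. Naumis, Phys. Rev. E **71**, 026114 (2005); P. K. Gupta and J. C. Mauro, J. Chem. Phys. **130**, 094503 (2009).

[9] L. Yan, G. Düring and M. Wyart, Proc. Natl. Acad. Sci. USA **110**, 6307 (2013); L. Yan and M. Wyart, arXiv:1506.04848.

[10] G. Parisi and F. Zamponi, Rev. Mod. Phys. **82**, 789 (2010); G. Parisi, P. Urbani and F. Zamponi, *Theory of Simple Glasses* (Cambridge University Press, 2020).

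[11] H. L. Frisch and J. K. Percus, Phys. Rev. E **60**, 2942 (1999); J. Kurchan, G. Parisi and F. Zamponi, J. Stat. Mech. P10012 (2012).

[12] H. Ikeda and F. Zamponi, arXiv:2607.26793.

[13] M. Sellitto and F. Zamponi, arXiv:1309.3218; H. Yoshino, arXiv:1807.04095.

[14] P. N. Keating, Phys. Rev. **145**, 637 (1966).

[15] R. Mari and J. Kurchan, J. Chem. Phys. **135**, 124504 (2011).

[16] R. Monasson, Phys. Rev. Lett. **75**, 2847 (1995).

[17] S. Franz and G. Parisi, Phys. Rev. Lett. **79**, 2486 (1997).
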